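\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{hypa}{Hypothesis A}
\newtheorem*{hypb}{Hypothesis B}
\newtheorem*{hypc}{Hypothesis C}
\newtheorem*{hypcc}{Hypothesis C$'$}
\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\TOP}{\mathrm{TOP}}
\newcommand{\STOP}{\mathrm{STOP}}
\newcommand{\SOr}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Bo}{\mathsf{Bo}}
\newcommand{\Bt}{\mathsf{Bt}}
\newcommand{\Df}{\mathsf{D}}
\newcommand{\Ef}{\mathsf{E}}
\newcommand{\Ff}{\mathsf{F}}
\newcommand{\reg}{\mathscr R}
\newcommand{\sJ}{\mathscr J}
\newcommand{\cL}{\mathcal L}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\piq}{\pi^{\QQ}}
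\DeclareMathOperator{\hofiber}{hofiber}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Rational Pontryagin classes, plumbing and functor calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reis and Weiss proved that the relation $e^2=p_m$ in the rational cohomology of $B\STOP(2m)$, for all $m$, is equivalent to a statement about regular maps to the plane and to a splitting statement in orthogonal calculus. We give a short proof of their theorem by showing directly that each of these statements is false. The counterexample is a family of Milnor plumbings over a sphere, and it is detected by the signature theorem.
\end{abstract}

\maketitle

\section{Introduction}

Write $\TOP(n)$ for the homeomorphism group of $\RR^n$ and $\STOP(n)$ for its orientation preserving subgroup. Since $B\Or\to B\TOP$ is a rational equivalence, Euclidean bundles (fiber bundles with fiber $\RR^n$) have rational Pontryagin classes $p_q$. Oriented ones also have an Euler class $e$. For oriented vector bundles of rank $2m$ one has $e^2=p_m$. Reis and Weiss \cite{RW} asked whether linearity is needed for this.

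\begin{hypa}
For every even $n>0$ the following holds.
\[ (\mathrm A_n)\qquad e^2=p_{n/2}\ \text{ in }H^{2n}(B\STOP(n);\QQ). \]
\end{hypa}

Their first reformulation is geometric. For even $n\ge4$ let $\reg=\reg(n,2)$ consist of the smooth maps $D^n\times D^2\to D^2$ which have no critical points and coincide with the projection near the boundary. Let $Y\simeq\Or(n+2)/\Or(n)$ be the space of linear surjections $\RR^n\oplus\RR^2\to\RR^2$. Differentiation gives
\[ \nabla\colon\reg\lra\Omega^{n+2}Y\lra\Omega^{n+2}(Y_\QQ)\simeq K(\QQ,n-3). \]
This is equivariant for $S^1$, acting through conjugation by rotations of the plane. So it determines a class $[\nabla]$ in Borel cohomology.

\begin{hypb}
For every even $n\ge4$ the following holds.
\[ (\mathrm B_n)\qquad [\nabla]=0\ \text{ in }H^{n-3}_{S^1}(\reg(n,2),*;\QQ). \]
\end{hypb}

The other reformulations concern the functors $\Bo(V)=B\Or(V)$ and $\Bt(V)=B\TOP(V)$ on the category $\sJ$ of finite dimensional real inner product spaces and linear isometric embeddings. Their second derivatives in the sense of orthogonal calculus are spectra $\Theta^2\Bo$ and $\Theta^2\Bt$ with an action of $\Or(2)$.

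\begin{hypc}
There is a natural transformation $\Bt\to\Ef$ of continuous functors over $B\ZZ/2$ such that each composite $\Bo(V)\to\Ef(V)$ induces a rational equivalence of double covers.
\end{hypc}

\begin{hypcc}
There is an $\Or(2)$-map of spectra $\Theta^2\Bt\to\Psi$ such that the composite $\Theta^2\Bo\to\Psi$ is a rational equivalence.
\end{hypcc}

\begin{thm}[Reis--Weiss]\label{thm-RW}
Hypotheses $\mathrm A$, $\mathrm B$, $\mathrm C$ and $\mathrm C'$ are equivalent. Moreover $\mathrm A_n$ implies $\mathrm B_n$ for each even $n\ge4$, and $\mathrm B_n$ for infinitely many even $n$ implies all four hypotheses.
\end{thm}

We prove it in the following stronger form.

\begin{thm}\label{thm-main}
\leavevmode
\begin{itemize}
\item[(i)] For each even $n\ge4$, $\mathrm A_n$ implies $\mathrm B_n$.
\item[(ii)] Hypotheses $\mathrm C$ and $\mathrm C'$ are false.
\item[(iii)] $\mathrm B_n$ is false for all sufficiently large even $n$.
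\end{itemize}
\end{thm}

Indeed, by theorem~\ref{thm-main} all four hypotheses are false and $\mathrm B_n$ holds for only finitely many $n$. This gives every assertion of theorem~\ref{thm-RW}. The same arguments prove the second equivalence theorem of \cite{RW}, which concerns weakened hypotheses.

\medskip
It is known that the hypotheses fail. Weiss \cite{Dalian} disproved A using parametrized surgery and manifold calculus. Galatius and Randal-Williams \cite{GRW} gave another disproof using equivariant surgery, which does not produce bundles over spheres. Krannich and Kupers \cite{KK} showed that every $p_r$ is nonzero on $\pi_{4r}B\TOP(d)$ when $d\ge6$. The failure of C$'$ can also be read off from the rational calculation of $\Theta^2\Bt$ by Krannich and Randal-Williams \cite{KRW}. We use none of these results, and no result of \cite{RW}.

Our point is that refuting the hypotheses takes less work than passing from one to another. We plumb two disk bundles in a family over a sphere, cone off the boundaries of the fibers, and apply the signature theorem twice. The outcome is a Euclidean bundle of rank at most $32r/17$ over $S^{4r}$ with $p_r\ne0$. This replaces the hard part of \cite{RW}, the passage from C$'$ to C. We therefore do without algebraic $K$-theory, Goodwillie calculus, spectra parametrized over $B\Or$, and the study of natural transformations between homogeneous functors of different degrees.

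The construction appears to be new, but its ingredients have a history. The fibers are the manifolds used by Milnor \cite{Milnor} to produce exotic spheres. The idea of applying the signature theorem to a manifold bundle which is smooth away from a section is due to Weiss \cite{Dalian}. Pontryagin numbers of bundles resembling a product of three spheres were exploited by Hanke, Schick and Steimle \cite{HSS}, and the use of alternating zeta values for the coefficients of the $\cL$-polynomials follows Berglund and Bergstr\"om \cite{BB}. Closest in spirit is the elementary argument of \cite[Appendix~B]{KRW}, inspired by work of Watanabe. It concerns an odd-dimensional analogue of A, whose failure does not imply that of A; see \cite[\S2.3]{ICM}. From \cite[\S\S2, 6]{RW} we take the smoothing theory model for $\reg$, its use in proving (i), and the connectivity argument in proposition~\ref{prop-B}. Proofs of these are included.

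\smallskip
\emph{Conventions.} Homology and cohomology have rational coefficients, and $\piq_q=\pi_q\otimes\QQ$ for $q\ge2$. Group actions are understood in the Borel sense, and all constructions are homotopy invariant ones. For based spaces and spectra, $H^{S^1}_*$ is reduced Borel homology. We write $\rho$ for the standard representation of $\Or(2)$ or $S^1$, and $c\in H^2(BS^1)$ for its Euler class. We use the following classical facts.
\begin{itemize}
\item[(F1)] The classes $p_q$ with $2q<N$, together with $e$ if $N$ is even, give a rational equivalence from $B\SOr(N)$ to a product of Eilenberg--MacLane spaces. In particular the odd homotopy groups of $B\SOr(N)$ are finite, and $p_q$ is nonzero on $\pi_{4q}B\SOr(N)$ exactly when $2q<N$.
\item[(F2)] The homotopy groups of $\TOP/\Or$ are finite, and so is $\pi_q(\TOP(d)/\Or(d))$ if $d\ge5$ and $q\le d$. See \cite[Essay~V, \S5]{KS} and \cite{KM}.
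\item[(F3)] The Whitney formula for Pontryagin classes holds for Euclidean bundles, and Hirzebruch's signature theorem holds for closed oriented topological manifolds. See \cite{KS}. Tangent microbundles are viewed as Euclidean bundles by \cite{Kister}.
\end{itemize}

\smallskip
\emph{Organisation.} Section~\ref{sec-easy} proves part (i) of theorem~\ref{thm-main}. Section~\ref{sec-plumb}, which can be read on its own, constructs the counterexample. In section~\ref{sec-ortho} we move it into the second derivative, and in section~\ref{sec-split} we deduce (ii) and (iii). Section~\ref{sec-weak} disposes of the weakened hypotheses.

\section{The easy implication}\label{sec-easy}

Let $n=2m\ge4$. The fibration $S^n\to Y\to S^{n+1}$ has a section, because $S^{n+1}$ has a nowhere zero vector field. Hence $Y$ has one copy of $\QQ$ in its rational homotopy in each of the degrees $n$, $n+1$ and $2n-1$, and nothing else. The last of these comes from $S^n$.

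Put $\Ff(V)=\hofiber[\Bo(V)\to\Bt(V)]\simeq\TOP(V)/\Or(V)$. In the square of $S^1$-spaces
\[
\begin{CD}
B\Or(\RR^n) @>>> B\Or(\RR^n\oplus\rho)\\
@VVV @VVV\\
B\TOP(\RR^n) @>>> B\TOP(\RR^n\oplus\rho)
\end{CD}
\]
the homotopy fiber of the upper row is $Y$. Call that of the lower row $Z$. The total homotopy fiber is
\[ G=\hofiber[Y\to Z]\simeq\hofiber[\Ff(\RR^n)\to\Ff(\RR^n\oplus\rho)]. \]

Let $\Sm(D^q)$ be the space of smooth structures on $D^q$ which are standard near the boundary. A smooth structure gives a vector bundle structure on the tangent microbundle. Morlet's theorem says that the resulting map $\Sm(D^q)\to\Omega^q\Ff(\RR^q)$ is a weak equivalence for $q\ge5$; see \cite[Essay~V]{KS}.

\begin{lem}\label{lem-smooth}
Up to weak equivalence of $S^1$-spaces, $f\mapsto df$ factors as
\[ \reg\lra\Omega^{n+\rho}G\lra\Omega^{n+\rho}Y. \]
The first map is a weak equivalence if $n\ge6$.
\end{lem}

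\begin{proof}
Let $D=D^n\times D^2$, with projection $\pr\colon D\to D^2$. Let $H$ be the group of homeomorphisms of $D$ which are the identity near the boundary. It is contractible by the Alexander trick. Let $\reg'$ be the space of those $h\in H$ for which $f=\pr\circ h^{-1}$ lies in $\reg$. By Ehresmann's theorem every $f\in\reg$ is a bundle with fiber $D^n$, trivialized near $\partial D$. Its preimage in $\reg'$ is the space of topological trivializations extending the given one, which is contractible by the Alexander trick for $D^n$. The same applies in families, so $\reg'\simeq\reg$.

Pulling back the standard smooth structure gives a fibration $H\to\Sm(D)$. The smooth structures on $D$ for which $\pr$ is a submersion are the families of smooth structures on $D^n$ parametrized by $(D^2,\partial D^2)$, and $\reg'$ is the preimage of this subspace. Hence
\[ \reg'\simeq\hofiber[\Omega^\rho\Sm(D^n)\to\Sm(D)]. \]
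For such a structure the tangent bundle of $D$ is the sum of the fiberwise tangent bundle and $\rho$. Taking tangent bundles therefore maps $\reg'$ to
\[ \hofiber[\Omega^{n+\rho}\Ff(\RR^n)\to\Omega^{n+\rho}\Ff(\RR^n\oplus\rho)]=\Omega^{n+\rho}G. \]
For $n\ge6$ this is a weak equivalence by Morlet's theorem. The image of $h$ in $\Omega^{n+\rho}Y$ is the bundle $h^*\ker df$ with its isomorphism $h^*\ker df\oplus\rho\cong\RR^n\oplus\rho$. In other words it is $(df)\circ h$, and the Alexander isotopy of $h$ deforms this to $df$. All of these constructions commute with rotations of $D^2$.
\end{proof}

The class $e^2$ vanishes on spheres, so the case $k=0$ of the next proposition proves theorem~\ref{thm-main}(i).

\begin{prop}\label{prop-AB}
Let $n=2m\ge4$, let $k\ge0$ be even and put $r=m+k/2$. If $p_r$ vanishes on $\pi_{4r}B\TOP(n)$, then $c^k\cup[\nabla]=0$.
\end{prop}

\begin{proof}
It suffices to show that the class vanishes on every finite complex $X$ mapping to $\reg_{hS^1}$. Such an $X$ carries an oriented plane bundle $P$ with Euler class $c$. For a based $S^1$-space $K$, form the bundle over $X$ associated to $P$ with fiber $\Omega^{n+\rho}K$, and let $[K]$ be the abelian group of homotopy classes of its sections. We have a homomorphism $\nabla_*\colon[Y]\to[Y_\QQ]\cong H^{n-3}(X)$. The pullback of $[\nabla]$ is $\nabla_*g$ for an element $g\in[Y]$, and $g$ maps to zero in $[Z]$ by lemma~\ref{lem-smooth}.

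The image of $g$ in $[B\Or(n)]$ is a vector bundle over the suspended Thom space $\Sigma^nX^P$. It is topologically trivial, so its Euler and Pontryagin classes vanish, and it has finite order by (F1). After replacing $g$ by a multiple we may thus write $g=\partial\zeta$ with $\zeta\in[\Omega B\Or(\RR^n\oplus\rho)]$. We view $\zeta$ as a vector bundle of rank $n+2$ on the fiberwise one-point compactification of $\RR^{n+1}\oplus P$, equal to $\RR^n\oplus P$ along the section at infinity. Since $g$ dies in $[Z]$, exactness gives an isomorphism of Euclidean bundles
\[ \zeta\cong\xi\oplus P, \]
where $\xi$ has rank $n$ and is pulled back from $\Sigma^{n+1}X^P$. That space is rationally a wedge of spheres, so $p_r(\xi)=0$ by assumption.

The class $e(\zeta)$ vanishes on the section at infinity, and its degree is less than the fiber dimension $n+3$. So it is zero, and $p_q(\zeta)=0$ for all $q>m$. Now $p(\zeta)=(1+c^2)p(\xi)$ gives $p_{q+1}(\xi)=-c^2p_q(\xi)$ for $q\ge m$. Therefore
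\begin{equation}\label{eqn-ck}
c^kp_m(\zeta-P)=c^kp_m(\xi)=\pm p_r(\xi)=0.
\end{equation}

It remains to relate this to $\nabla_*g$. The relation $e^2=p_m$ for vector bundles gives a homotopy commutative square
\[
\begin{CD}
B\SOr(\RR^n) @>>> B\SOr(\RR^n\oplus\rho\oplus\RR^\infty)\\
@VeVV @VVp_mV\\
K(\QQ,n) @>{\text{square}}>> K(\QQ,2n).
\end{CD}
\]
Omitting $\rho$ from the upper row gives an equivalent row with trivial action. So this is a square of $S^1$-spaces with trivial action on the lower row, and in families the right-hand arrow sends $\zeta$ to $p_m(\zeta-P)$. On horizontal fibers we get $Y\to S^n_\QQ$, whose restriction to $S^n$ has degree $\pm\chi(S^n)=\pm2$. Consequently
\[ \Omega^{n+\rho}(Y_\QQ)\simeq\Omega^{n+\rho}S^n_\QQ\simeq\Omega^{n+1+\rho}K(\QQ,2n), \]
and under this equivalence $\nabla_*\partial\zeta$ is the fiber integral of $p_m(\zeta-P)$. By \eqref{eqn-ck} it is annihilated by $c^k$.
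\end{proof}

\section{Plumbing over a sphere}\label{sec-plumb}

\begin{thm}\label{thm-plumb}
Let $i,j,l$ be positive integers with
\[ j<i<2j,\qquad i+j<l<2i. \]
Put $d=4(i+j)$ and $r=i+j+l$, so that $d<2r$. Then $p_r$ is nonzero on $\pi_{4r}B\TOP(d)$. In particular, for every sufficiently large $r$ this holds for some $d\le32r/17$.
\end{thm}

For the last sentence take $j=\lfloor3r/17\rfloor$, $i=\lfloor5r/17\rfloor$ and $l=r-i-j$. A case to keep in mind is $(i,j,l)=(5,3,9)$, which gives a Euclidean bundle of rank $32$ over $S^{68}$ with $p_{17}\ne0$.

\begin{proof}
\emph{Step 1: three vector bundles.} Since $l<2i$, by (F1) there is a vector bundle $\gamma$ of rank $4i$ on $S^{4l}$ with $p_l(\gamma)\ne0$. Its Thom space is $S^{4i}\cup e^{4i+4l}$, with attaching map the image of $\gamma$ under the $J$-homomorphism. The group $\pi_{4i+4l-1}S^{4i}$ is finite as $l\ne i$. After replacing $\gamma$ by a multiple, we may assume that the Thom space retracts onto $S^{4i}$.

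Let $S^\gamma\to S^{4l}$ be the fiberwise one-point compactification of $\gamma$. The retraction gives a map $S^\gamma\to S^{4i}$ which has degree one on fibers and is constant on the section at infinity. Since $i<2j$, there is a vector bundle of rank $4j$ on $S^{4i}$ with $p_i\ne0$. Let $\alpha$ be its pullback to $S^\gamma$.

Finally choose a vector bundle of rank $4i$ on $S^{4j}$ with $p_j\ne0$. Its Whitehead product with $\gamma$ lies in the finite group $\pi_{4j+4l-1}B\SOr(4i)$. So a multiple of it, together with $\gamma$, extends from $S^{4j}\vee S^{4l}$ to a vector bundle $\beta$ of rank $4i$ on $S^{4j}\times S^{4l}$. Because $j+l>2i$, we have
\begin{equation}\label{eqn-beta}
p_{j+l}(\beta)=0.
\end{equation}

\smallskip
\emph{Step 2: a manifold bundle.} The section at infinity of $S^\gamma$ has a tubular neighborhood $D(\gamma)$, over which $\alpha$ is trivial. The part of the disk bundle $D(\alpha)$ above it is $D(\gamma)\times D^{4j}$. The part of $D(\beta)$ above $D^{4j}\times S^{4l}$ is $D^{4j}\times D(\gamma)$. Identify these two parts by interchanging the factors, and round the corners. The result is a smooth bundle $W\to S^{4l}$ whose fiber $W_0$ is a $d$-dimensional plumbing of disk bundles over $S^{4i}$ and $S^{4j}$.

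These two spheres have different dimensions and meet transversely in one point, so the intersection pairing of $W_0\simeq S^{4i}\vee S^{4j}$ is unimodular. Hence $\partial W_0$ is an integral homology sphere. It is simply connected, since the two spheres have codimension at least $3$. By \cite{Smale} it is homeomorphic to $S^{d-1}$. Coning off the boundary of every fiber therefore gives a bundle of closed oriented topological manifolds
\[ M_0\lra M\lra S^{4l},\qquad\dim M_0=d,\quad\dim M=4r. \]
Let $\tau$ be its vertical tangent bundle. This is a Euclidean bundle of rank $d$, stably isomorphic to $TM$.

\smallskip
\emph{Step 3: cohomology.} The Serre spectral sequence is concentrated in even degrees. So $H^{4q}(M)$ is one-dimensional for the eight values of $q$ in the list
\[ 0<j<i<i+j<l<j+l<i+l<r, \]
and there is no other cohomology. In particular neither $M_0$ nor $M$ has cohomology in its middle dimension, and both have signature zero.

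Put $x=p_i(\tau)$, $y=p_j(\tau)$ and $z=p_l(\tau)$. On the submanifold $S^\gamma$ of $M$ the bundle $\tau$ is stably $\alpha\oplus\gamma$. On the submanifold $S^{4j}\times S^{4l}$ it is stably $\beta$. Hence $x$ and $y$ are nonzero on $M_0$, and so is $xy$ by Poincar\'e duality, while $z$ is a nonzero class from the base. The squares of $x,y,z$ vanish, since $2i$, $2j$, $2l$ are not in the list. Thus
\[ H^*(M)=\QQ[x,y,z]/(x^2,y^2,z^2). \]
Restricting to $S^\gamma$, where $xz\ne0$, shows that $p_{i+l}(\tau)=xz$. Restricting to $S^{4j}\times S^{4l}$, where $yz\ne0$, shows by \eqref{eqn-beta} that $p_{j+l}(\tau)=0$. Only $p_{i+j}(\tau)$ and $p_r(\tau)$ remain unknown, so there are $\lambda,\mu\in\QQ$ with
\begin{equation}\label{eqn-p}
p(\tau)=(1+x)(1+y+z)(1+\lambda xy+\mu xyz),\qquad p_r(\tau)=(\lambda+\mu)xyz.
\end{equation}

\smallskip
\emph{Step 4: the signature theorem.} The coefficient of $p_q$ in the Hirzebruch polynomial $\cL_q$ is
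\[ h_q=\frac{2^{2q}(2^{2q-1}-1)|B_{2q}|}{(2q)!}=\Big(\frac2\pi\Big)^{2q}\eta_q,\qquad
\eta_q=1-\frac1{4^q}+\frac1{9^q}-\frac1{16^q}+\cdots, \]
by \cite[\S1.5]{Hirz} and Euler's formula for $\zeta(2q)$. The classes $\log p$ and $\log\cL$ are additive for Whitney sums, and the additive classes in $H^{4q}(B\Or)$ form a line. So in degree $4q$ we have $\log\cL=h_q\log p$. From \eqref{eqn-p} we get
\begin{align*}
\log p(\tau)&=x+y+z-yz+\lambda xy+\mu xyz,\\
\log\cL(\tau)&=h_ix+h_jy+h_lz-h_{j+l}\,yz+h_{i+j}\lambda\,xy+h_r\mu\,xyz.
\end{align*}
Exponentiate the second line. The signature theorem for $M_0$ and for $M$ says that the coefficients of $xy$ and $xyz$ vanish:
\[ h_ih_j+h_{i+j}\lambda=0,\qquad h_l(h_ih_j+h_{i+j}\lambda)-h_ih_{j+l}+h_r\mu=0. \]
It follows that
\[ \lambda+\mu=h_i\Big(\frac{h_{j+l}}{h_r}-\frac{h_j}{h_{i+j}}\Big)
=\frac{\eta_i}{\eta_r\eta_{i+j}}\big(\eta_{j+l}\,\eta_{i+j}-\eta_j\,\eta_r\big). \]
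This is positive, because the bounds $1-4^{-q}<\eta_q<1-4^{-q}+9^{-q}$ give
\[ \eta_{j+l}\,\eta_{i+j}>1-4^{-j-l}-4^{-i-j}\ge1-\tfrac12\,4^{-j}>\eta_j>\eta_j\,\eta_r. \]
Therefore $p_r(\tau)\ne0$.

\smallskip
\emph{Step 5: from $M$ to a sphere.} Up to homotopy, $M$ is obtained from $W$ by attaching one cell of dimension $d$ and one of dimension $4r$. The rationalized classifying map $\tau\colon M\to B\STOP(d)_\QQ$ lifts to $B\SOr(d)_\QQ$ over $W$, since $W$ is a smooth bundle. By (F2) the lift extends over the $d$-cell. The resulting map extends to a map $\tau'\colon M\to B\SOr(d)_\QQ$, because $\piq_{4r-1}B\SOr(d)=0$. We have $p_r(\tau')=0$, as $2r>d$.

As maps to $B\STOP(d)_\QQ$, the maps $\tau$ and $\tau'$ are homotopic away from the top cell. On their difference element in $\piq_{4r}B\STOP(d)$ the class $p_r$ takes the value $\langle p_r(\tau)-p_r(\tau'),[M]\rangle\ne0$.
\end{proof}

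\section{Orthogonal calculus}\label{sec-ortho}

We need the following from \cite{Weiss}; see also \cite{BO}. Let $\Ef$ be a continuous functor from $\sJ$ to based spaces.
\begin{itemize}
\item[(O1)] Put $\Ef^{(0)}=\Ef$ and, for $i\ge1$,
\[ \Ef^{(i)}(V)=\hofiber\big[\Ef(V)\to\holim_{0\ne U\le\RR^i}\Ef(V\oplus U)\big]. \]
There are natural $\Or(i)$-maps $S^{\RR^i}\wedge\Ef^{(i)}(\RR^n)\to\Ef^{(i)}(\RR^{n+1})$, whose adjoints fit into homotopy fiber sequences
\[ \Ef^{(i+1)}(\RR^n)\lra\Ef^{(i)}(\RR^n)\lra\Omega^i\Ef^{(i)}(\RR^{n+1}). \]
The $i$-th derivative is $\Theta^i\Ef=\hocolim_nS^{-\RR^n\otimes\RR^i}\wedge\Sigma^\infty\Ef^{(i)}(\RR^n)$.
\item[(O2)] There is a natural tower $\Ef\to T_2\Ef\to T_1\Ef\to T_0\Ef$ in which $T_0\Ef(V)\simeq\hocolim_n\Ef(V\oplus\RR^n)$. The homotopy fiber of $T_i\Ef\to T_{i-1}\Ef$ is, naturally in $V$ and $\Ef$,
\[ L_i\Ef(V)\simeq\Omega^\infty\big((S^{V\otimes\RR^i}\wedge\Theta^i\Ef)_{h\Or(i)}\big). \]
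The map $\Ef\to T_2\Ef$ induces equivalences on $T_0$, $\Theta^1$ and $\Theta^2$, and $(T_2\Ef)^{(3)}\simeq*$.
\item[(O3)] The map $\Bo^{(1)}(\RR^n)\to\Omega\Bo^{(1)}(\RR^{n+1})$ is the suspension map $S^n\to\Omega S^{n+1}$, and the underlying spectrum of $\Theta^2\Bo$ is $S^{-1}$. For this see also \cite{Arone}.
\end{itemize}
Write $\overline\Ef=\hofiber[\Ef\to T_0\Ef]$. This functor has the same derivatives as $\Ef$, and $T_1\overline\Ef\simeq L_1\Ef$. For example $\overline\Bo(\RR^n)\simeq\Or/\Or(n)$, and $\overline\Ff\simeq\hofiber[\overline\Bo\to\overline\Bt]$.

Projecting the homotopy limit in (O1) to the term $U=\RR^2$ gives a natural $S^1$-map from $\Ef^{(2)}(\RR^n)$ to $\hofiber[\Ef(\RR^n)\to\Ef(\RR^n\oplus\rho)]$. In the notation of section~\ref{sec-easy} we obtain a commutative square
\begin{equation}\label{eqn-square}
\begin{CD}
\Ff^{(2)}(\RR^n) @>>> \Bo^{(2)}(\RR^n)\\
@VVV @VVV\\
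G @>>> Y.
\end{CD}
\end{equation}

\begin{lem}\label{lem-Bo}
\leavevmode
\begin{itemize}
\item[(i)] For even $n\ge4$ the map $\Omega^{n+\rho}\Bo^{(2)}(\RR^n)\to\Omega^{n+\rho}(Y_\QQ)$ is a rational equivalence of connected spaces.
\item[(ii)] For large $n$ the map $\overline\Bo(\RR^n)\to T_2\overline\Bo(\RR^n)$ is injective on $\piq_q$ for all $q\ge2$.
\end{itemize}
\end{lem}

\begin{proof}
By (O1) and (O3), $\Bo^{(2)}(\RR^n)$ is the homotopy fiber of $S^n\to\Omega S^{n+1}$. For $n\ge3$ of either parity it is therefore $(2n-2)$-connected, and its rational homotopy is a single $\QQ$ in degree $2n-1$. For even $n$ this maps isomorphically to $\piq_{2n-1}S^n\cong\piq_{2n-1}Y$, which proves (i).

The one-dimensional spaces $\piq_{2n-1}\Bo^{(2)}(\RR^n)$ have colimit $\pi_{-1}(\Theta^2\Bo)\otimes\QQ\cong\QQ$. So the structure maps between them are isomorphisms for $n\ge n_0$, say. By (O1) we get $\piq_q\Bo^{(3)}(\RR^n)=0$ for $q\ge2$ and $n\ge n_0$.

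Let $\Df=\hofiber[\overline\Bo\to T_2\overline\Bo]$. By (O2) we have $\Df^{(3)}\simeq\Bo^{(3)}$, while $\Theta^2\Df$, $\Theta^1\Df$ and $T_0\Df$ are contractible. We claim that $\piq_q\Df^{(i)}(\RR^n)=0$ for $q\ge2$, $n\ge n_0$ and $i=3,2,1,0$. We know this for $i=3$. If it holds for $i+1$, then by (O1) the group $\piq_q\Df^{(i)}(\RR^n)$ injects into
\[ \colim_s\piq_{q+is}\Df^{(i)}(\RR^{n+s}). \]
This is a rational homotopy group of $\Theta^i\Df$, or of $T_0\Df$ if $i=0$, so it is zero. The case $i=0$ of the claim gives (ii).
\end{proof}

\begin{prop}\label{prop-key}
For every $k\ge0$ there is a class $u\in H^{S^1}_{2k-1}(\Theta^2\Ff)$ such that $c^k\cap u$ has nonzero image in $H^{S^1}_{-1}(\Theta^2\Bo)$.
\end{prop}

\begin{proof}
Take $r$ and $d\le32r/17$ as in theorem~\ref{thm-plumb}, and put $n=2r$ and $s=n-d-1$. We choose $r$ so large that $s\ge k$ and lemma~\ref{lem-Bo}(ii) applies to $n$.

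Let $b$ generate $\piq_{2n}B\Or=\piq_{2n}B\TOP$. By theorem~\ref{thm-plumb} it lifts to $B\TOP(d)$. Hence its boundary in $\piq_{2n-1}\overline\Bo(\RR^d)$ dies in $\overline\Bt(\RR^d)$, and comes from an element
\[ v\in\piq_{2n-1}\overline\Ff(\RR^d). \]
By (F1), $b$ does not lift to $B\Or(n)$. So $v$ has nonzero image in $\piq_{2n-1}\overline\Bo(\RR^n)$, and by the lemma also in $\piq_{2n-1}T_2\overline\Bo(\RR^n)$.

One stabilization removes the contribution of the first derivative, whatever that derivative may be. Indeed $\piq_qL_1\Ff(\RR^d)$ is the space of $\Or(1)$-coinvariants of $H_q(S^d\wedge\Theta^1\Ff)$, and the inclusion $S^d\to S^{d+1}$ is nullhomotopic. Thus $L_1\Ff(\RR^d)\to L_1\Ff(\RR^{d+1})$ is zero on $\piq_q$. It follows that the image of $v$ in $\piq_{2n-1}T_2\overline\Ff(\RR^{d+1})$ comes from
\[ \piq_{2n-1}L_2\Ff(\RR^{d+1})=H^{\Or(2)}_{2n-1}(S^{(d+1)\rho}\wedge\Theta^2\Ff). \]
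As $S^1$ has finite index in $\Or(2)$, it comes from some $v'\in H^{S^1}_{2n-1}(S^{(d+1)\rho}\wedge\Theta^2\Ff)$.

The image of $v'$ in $H^{S^1}_{2n-1}(S^{n\rho}\wedge\Theta^2\Bo)$ is nonzero, since it maps on to the image of $v$ in $\piq_{2n-1}T_2\overline\Bo(\RR^n)$. Under the Thom isomorphisms, $v'$ becomes a class $u'\in H^{S^1}_{2s-1}(\Theta^2\Ff)$ and the inclusion $S^{(d+1)\rho}\to S^{n\rho}$ becomes cap product with the Euler class $c^s$. So $c^s\cap u'$ has nonzero image in $H^{S^1}_{-1}(\Theta^2\Bo)$. Take $u=c^{s-k}\cap u'$.
\end{proof}

\section{Splittings and regular maps}\label{sec-split}

\begin{prop}\label{prop-C}
Hypothesis $\mathrm C$ is false.
\end{prop}

\begin{proof}
Suppose that $\Bt\to\Ef$ is as in the hypothesis, and take $r$ and $d$ from theorem~\ref{thm-plumb}. Let $\Ef(\RR^\infty)=\hocolim_n\Ef(\RR^n)$. The maps from $B\Or$ to $B\TOP$ and to $\Ef(\RR^\infty)$ are isomorphisms on $\piq_{4r}$. Therefore
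\[ \piq_{4r}B\TOP(d)\lra\piq_{4r}B\TOP\xrightarrow{\ \cong\ }\piq_{4r}\Ef(\RR^\infty) \]
is nonzero. But it factors through $\piq_{4r}\Ef(\RR^d)\cong\piq_{4r}B\Or(d)$, which is zero since $2r>d$.
\end{proof}

\begin{prop}\label{prop-Cprime}
Let $k\ge0$ and let $S^{k\rho}\wedge\Theta^2\Bo\to\Psi$ be an $\Or(2)$-map which is a rational equivalence. Then its composite with the inclusion $\Theta^2\Bo\to S^{k\rho}\wedge\Theta^2\Bo$ does not factor equivariantly through $\Theta^2\Bo\to\Theta^2\Bt$. In particular hypothesis $\mathrm C'$ is false.
\end{prop}

\begin{proof}
The composite $\Theta^2\Ff\to\Theta^2\Bo\to\Theta^2\Bt$ is equivariantly nullhomotopic. A factorization would therefore make $\Theta^2\Ff\to S^{k\rho}\wedge\Theta^2\Bo$ zero on $H^{S^1}_*$. Up to the Thom isomorphism, this map sends the class $u$ of proposition~\ref{prop-key} to the image of $c^k\cap u$, which is not zero. Hypothesis C$'$ asserts a factorization with $k=0$.
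\end{proof}

\begin{prop}\label{prop-B}
Let $k\ge0$. For all sufficiently large even $n$, the class $c^k\cup[\nabla]$ in $H^{n-3+2k}_{S^1}(\reg(n,2),*)$ is nonzero.
\end{prop}

\begin{proof}
By (O1) and the Thom isomorphism,
\[ H^{S^1}_q(\Theta^2\Ef)=\colim_nH^{S^1}_{q+2n}(\Ef^{(2)}(\RR^n)). \]
Represent the class $u$ of proposition~\ref{prop-key} at some stage $t$ of this colimit. For $n\ge t$ the resulting representative $u_n\in H^{S^1}_{2n+2k-1}(\Ff^{(2)}(\RR^n))$ comes from
\[ K_n=S^{(n-t)\rho}\wedge\Ff^{(2)}(\RR^t). \]
For any based $S^1$-space $K$, the Thom isomorphism and the evaluation map $S^{n+\rho}\wedge\Omega^{n+\rho}K\to K$ give a natural homomorphism
\[ \sigma\colon H^{S^1}_q(\Omega^{n+\rho}K)\lra H^{S^1}_{q+n+2}(K) \]
which commutes with $c\cap-$. The space $K_n$ is $(2n-2t-1)$-connected. For large $n$, Freudenthal's theorem shows that its evaluation map is $(3n-4t-2)$-connected, and $3n-4t-2\ge2n+2k-1$. So $\sigma$ is onto $H^{S^1}_{2n+2k-1}(K_n)$, and by naturality $u_n=\sigma(w)$ for some
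\[ w\in H^{S^1}_{n-3+2k}(\Omega^{n+\rho}\Ff^{(2)}(\RR^n)). \]

The image of $c^k\cap w$ in $H^{S^1}_{n-3}(\Omega^{n+\rho}\Bo^{(2)}(\RR^n))$ is nonzero, because $\sigma$ takes it to a representative of the image of $c^k\cap u$. If $n$ is even, it stays nonzero in $H^{S^1}_{n-3}(\Omega^{n+\rho}(Y_\QQ))\cong\QQ$ by lemma~\ref{lem-Bo}(i). By \eqref{eqn-square} and lemma~\ref{lem-smooth}, the map used here factors as
\[ \Omega^{n+\rho}\Ff^{(2)}(\RR^n)\lra\Omega^{n+\rho}G\simeq\reg\xrightarrow{\ \nabla\ }\Omega^{n+\rho}(Y_\QQ). \]
Hence $c^k\cup[\nabla]$ is nonzero on the image of $w$ in $H^{S^1}_{n-3+2k}(\reg)$.
\end{proof}

Propositions~\ref{prop-C} and~\ref{prop-Cprime} prove part (ii) of theorem~\ref{thm-main}, and proposition~\ref{prop-B} with $k=0$ proves part (iii). This completes the proofs of theorems~\ref{thm-main} and~\ref{thm-RW}.

\section{The weakened hypotheses}\label{sec-weak}

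We carried the integer $k$ along in order to obtain \cite[Theorem~7.1]{RW} as well.

\begin{thm}
The following statements are all false, and in particular they are equivalent.
\begin{itemize}
\item[a)] For some even $k>0$ and every even $n\ge0$, the class $p_{(n+k)/2}$ is decomposable in $H^*(B\STOP(n))$.
\item[b)] For some even $k>0$ and every even $n\ge4$, we have $c^k\cup[\nabla]=0$.
\item[c)] For some even $k>0$, the inclusion $\Theta^2\Bo\to S^{k\rho}\wedge\Theta^2\Bo$ factors $\Or(2)$-equivariantly through $\Theta^2\Bo\to\Theta^2\Bt$, up to a rational equivalence of the target.
\end{itemize}
\end{thm}

\begin{proof}
Proposition~\ref{prop-Cprime} refutes c) and proposition~\ref{prop-B} refutes b). Decomposable classes vanish on homotopy groups, so a) implies b) by proposition~\ref{prop-AB}.
\end{proof}

The refinements in \cite[Remark~7.2]{RW} are included. Proposition~\ref{prop-AB} gives the implication from a) to b) for each individual pair $(n,k)$ with $n\ge4$. The remaining ones assume c), or assume a) or b) for one $k$ and infinitely many $n$, and we have shown that none of these assumptions can hold.

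\end{document}
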